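\documentclass{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\epsilon}
\newcommand{\Bb}{\overline{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Avoidance via the heat equation]{Avoidance for Weak Set Flows via the Linear Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53E10; Secondary 35D40.}

\begin{document}

\begin{abstract}
We give a short proof of the avoidance theorem of Hershkovits and White. In any Riemannian manifold, two weak set flows for mean curvature plus an ambient vectorfield never meet if they start out disjoint and one of them is compact. The proof also gives the sharp lower bound on the distance between the flows. It uses no interpolating hypersurface and no existence or regularity theory for mean curvature flow. The only equation solved is a linear heat equation in one small cylinder.
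\end{abstract}

\maketitle

\section{Introduction}

By the maximum principle, two disjoint closed hypersurfaces moving smoothly by mean curvature cannot collide. Ilmanen \cite{Ilm93,Ilm94} made this property into a definition that survives singularities. A moving closed set is a \textbf{weak set flow}, or set-theoretic subsolution, if it behaves like a smooth solution when it is touched by a smooth barrier. Examples include the level set flows of \cite{CGG91,ES91} and the supports of integral Brakke flows of codimension one.

The avoidance principle says that two weak set flows, one of them compact, cannot collide with each other. It does not follow directly from the definition, since neither flow is smooth enough to be a barrier for the other. Ilmanen proved it in Euclidean space. Hershkovits and White \cite[Theorems 14 and 16, and \S11]{HW} proved it in every Riemannian manifold, allowing an ambient vectorfield $X$. They also bounded the distance between the flows in terms of a local lower bound $\lambda$ for Ricci curvature. We reprove both results, with the same hypotheses, as Theorems~\ref{distance-theorem} and~\ref{avoidance-theorem}.

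The proof in \cite{HW}, like Ilmanen's, inserts a smooth flow between the two weak ones. An interpolation theorem provides a $C^1$ hypersurface exactly halfway between them. The local regularity theorem of \cite{Whi05} gives a smooth flow starting from that hypersurface. A barrier modification theorem, which deals with the cut locus, is used to bound the distance from the smooth flow to each weak flow. The construction is then continued in time. White's later theorem for two noncompact flows \cite{Whi24} also rests on interpolation.

Here those steps are replaced by an appeal to linearity. Given the flows $Y$ and $Z$, let
\[
 u=e^{-\lambda t}\dist(\cdot,Y(t)),\qquad v=e^{-\lambda t}\dist(\cdot,Z(t)).
\]
By the second variation formula, each of these functions is a supersolution of a \emph{linear} heat equation where it is positive. If the flows came too close, then for some $\eps>0$ the function $u+v+\eps t$ would reach a new minimum at the midpoint of a shortest geodesic between them. The minimum principle rules that out. The functions $u$ and $v$ are not smooth, but linearity lets us compare each of them with a single classical solution near the midpoint.

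The ingredients have precedents. For level set flow in Euclidean space, the heat inequality for the distance function is due to Evans, Soner and Souganidis \cite{ESS92}; see also \cite{Son93}. The closest earlier argument we know is that of Chambolle, Morini and Ponsiglione \cite{CMP17}. They define crystalline flows in $\RR^n$ by a distributional inequality for the distance function, and they prove uniqueness by comparing two such functions in the region between the flows. Inequalities for the distance to a \emph{smooth} flow are used for avoidance in \cite{CM26,BH26}. Our use of parallel variations follows Frankel \cite{Fra66}, and the fact that supersolutions of a linear equation can be added is classical. The contribution of this note is to combine these ideas into a local proof that starts from the barrier definition and works in any manifold. Comparison theorems for the level set equation on manifolds can also be proved by viscosity methods \cite{Ilm92,AJM08}. Those methods depend on the maximum principle for semicontinuous functions \cite{CIL92}, and thus on the theorems of Alexandrov and Jensen, none of which we need.

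Section~\ref{definitions-section} fixes the definitions. Section~\ref{elementary-section} constructs the only two barriers used in the paper. In Section~\ref{distance-section} we prove the heat inequality for the distance function, and in Section~\ref{sum-section} the minimum principle for a sum. Section~\ref{avoidance-section} deduces the distance bound and the avoidance theorem. Apart from textbook facts about geodesics, the only result that the proofs take on trust is the solvability of the linear Dirichlet problem (Theorem~\ref{dirichlet-theorem}).

\section{Basic Definitions}\label{definitions-section}

Throughout, $N$ is a smooth Riemannian $n$-manifold without boundary, not necessarily complete, and $X$ is a smooth vectorfield on $N$. Ordinary mean curvature flow is the case $X=0$. Let
\[
 \Ric^X(e,e)=\Ric(e,e)+e\cdot\nabla_eX .
\]
We write $\Ric^X\ge\lambda$ if $\Ric^X(e,e)\ge\lambda$ for all unit vectors $e$. For $Z\subset N\times\RR$, let $Z(t)=\{x:(x,t)\in Z\}$. The distance to the empty set is $\infty$, and $\Bb(p,R)=\{x:\dist(x,p)\le R\}$. Recall that if $\Bb(p,R)$ is compact, then each of its points is joined to $p$ by a shortest geodesic, and that geodesic lies in the ball. A \textbf{past neighborhood} of $(p,b)$ is a set $U\times(a,b]$, where $U$ is a neighborhood of $p$ and $a<b$.

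For a smooth function $f(x,t)$, let
\[
 Lf=\partial_tf+X\cdot\nabla f-\Delta f .
\]
Here $\nabla$ and $\Delta$ act on the space variable. Where $\nabla f\ne0$, let
\begin{equation}\label{G}
 Gf=Lf+\nabla^2f(\nu,\nu)
   =\partial_tf+X\cdot\nabla f-\sum_{i=1}^{n-1}\nabla^2f(e_i,e_i),
\end{equation}
where $\nu=\nabla f/|\nabla f|$ and $e_1,\dots,e_{n-1}$ is an orthonormal basis of $\nu^\perp$. The next two definitions are those of \cite[\S2 and \S11]{HW}.

\begin{definition}\label{barrier-definition}
A \textbf{smooth compact barrier} is a compact set $K=\{f\le0\}$, where $f:N\times[a,b]\to\RR$ is smooth, $a<b$, and $\nabla f\neq0$ on each $\partial K(t)$. On $\partial K(t)$ we set
\[
 \Phi_K=-\frac{Gf}{|\nabla f|}.
\]
Thus $\Phi_K$ is the outward normal velocity of $\partial K(t)$ minus the outward normal component of $\vec H+X$, where $\vec H$ is the mean curvature vector.
\end{definition}

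It is enough to have $f$ on a neighborhood of $K$ in $N\times[a,b]$, since we can replace $f$ by $\zeta f+1-\zeta$ for a cutoff function $\zeta$ equal to $1$ near $K$.

\begin{definition}\label{flow-definition}
A closed set $Z\subset N\times[0,T]$ is a \textbf{weak set flow} if it has the following property. Whenever $K$ is a smooth compact barrier on an interval $[a,b]\subset[0,T]$ and $K(t)\cap Z(t)=\emptyset$ for $a\le t<b$, every point $p\in K(b)\cap Z(b)$ lies in $\partial K(b)$ and satisfies $\Phi_K(p,b)\ge0$.
\end{definition}

\section{Two Elementary Properties of Weak Set Flows}\label{elementary-section}

The first property is that points cannot appear from nowhere. The second is that Definition~\ref{flow-definition} can be applied locally. Both are known (compare \cite[Corollary 4 and Theorem 8]{HW}), and each needs one explicit barrier.

\begin{lemma}\label{ball-lemma}
If $Z$ is a weak set flow, $b>0$, and $p\in Z(b)$, then $\dist(p,Z(t))\to0$ as $t\uparrow b$.
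\end{lemma}

\begin{proof}
Let $\rho=\dist(\cdot,p)^2$. Let $\eps>0$ be small enough that $\Bb(p,\eps)$ is a compact ball in a normal coordinate chart at $p$, and choose a constant $c$ with $c>|X|\,|\nabla\rho|+n|\nabla^2\rho|$ on that ball. Let $a\in[0,b)$ be any time with $c(b-a)<\eps^2$. The shrinking balls
\[
 K(t)=\{\rho+c(t-a)-\eps^2\le0\},\qquad t\in[a,b],
\]
form a smooth compact barrier, and $\Phi_K<0$ by \eqref{G}. The compact set $K\cap Z$ contains $(p,b)$, so there is a first time at which $K(t)$ meets $Z(t)$. By Definition~\ref{flow-definition}, that time can only be $a$. Hence $\dist(p,Z(a))\le\eps$.
\end{proof}

\begin{lemma}\label{test-lemma}
Suppose that $Z$ is a weak set flow, that $b>0$, and that $p\in Z(b)$. Suppose that $f$ is smooth near $(p,b)$, with $f(p,b)=0$ and $\nabla f(p,b)\ne0$. If $f\ge0$ at all points of $Z$ in a past neighborhood of $(p,b)$, then $Gf(p,b)\le0$.
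\end{lemma}

\begin{proof}
By the inverse function theorem, there are spacetime coordinates $(y_1,\dots,y_n,t)$ near $(p,b)$ with $y_n=f$ and $y(p,b)=0$. Choose $\delta>0$ and $a\in(0,b)$ so that the chart contains the region $\{|y|<2\delta,\ a\le t\le b\}$, and so that $f\ge0$ on the part of $Z$ in that region. On the region, let
\[
 g=y_n+\delta^{-3}|y|^4+(b-t)^2,\qquad K=\{g\le0\}.
\]
Since $g>0$ where $|y|>\delta$, the set $K$ is compact. For each $t$, the function $g$ is convex in $y$. If we take $a$ close enough to $b$, it is also negative at $y=(0,\dots,0,-\delta/2)$. Hence $\nabla g\ne0$ where $g=0$, and $K$ is a smooth compact barrier.

We have $g>f$ except at $(p,b)$, so $K\cap Z=\{(p,b)\}$. Thus $Gg(p,b)\le0$ by Definition~\ref{flow-definition}. Finally, $f$ and $g$ have the same time derivative, gradient and spatial Hessian at $(p,b)$, so $Gf=Gg$ there.
\end{proof}

\section{A Heat Inequality for the Distance Function}\label{distance-section}

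We say that $\phi$ \textbf{touches $u$ from below} at $(q,b)$ if $\phi$ is smooth near $(q,b)$, if $\phi(q,b)=u(q,b)$, and if $\phi\le u$ in a past neighborhood of $(q,b)$.

In the next proof, a function touching the distance function is carried back to the flow by parallel transport. The distance function itself is never differentiated, so the cut locus plays no role.

\begin{proposition}\label{distance-proposition}
Let $Z$ be a weak set flow, let $\lambda\in\RR$, and let
\[
 u(x,t)=e^{-\lambda t}\dist(x,Z(t)).
\]
Suppose that $b>0$, that $0<\dist(q,Z(b))<R$, that $\Bb(q,R)$ is compact, and that $\Ric^X\ge\lambda$ on $\Bb(q,R)$. Then $u$ is lower semicontinuous at $(q,b)$, and
\[
 L\phi(q,b)\ge0
\]
for every $\phi$ that touches $u$ from below at $(q,b)$.
\end{proposition}

\begin{proof}
Let $\ell=\dist(q,Z(b))$. If $r<\ell$, then, since $Z$ is closed, the compact ball $\Bb(q,r)$ is disjoint from $Z(t)$ for all $t$ near $b$. This gives the lower semicontinuity.

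Let $\psi=e^{\lambda t}\phi$. Then
\begin{equation}\label{below}
 \psi(x,t)\le\dist(x,Z(t))
\end{equation}
in a past neighborhood of $(q,b)$, with equality at $(q,b)$. At that point $L\psi=e^{\lambda b}L\phi+\lambda\ell$, so we must show that $L\psi(q,b)\ge\lambda\ell$.

Let $p$ be a point of $Z(b)$ nearest to $q$, and let $\gamma:[0,\ell]\to\Bb(q,R)$ be a unit-speed geodesic from $p$ to $q$. Prolong $\gamma$ slightly beyond $q$, and let $\nu=\gamma'(\ell)$. By \eqref{below}, $\psi(\gamma(s),b)\le s$ for all $s$ near $\ell$, with equality at $s=\ell$. Hence $\nabla\psi\cdot\nu=1$ and $\nabla^2\psi(\nu,\nu)\le0$ at $(q,b)$. Also $\psi(x,b)\le\ell+\dist(x,q)$ for $x$ near $q$, so $|\nabla\psi(q,b)|\le1$. Therefore
\begin{equation}\label{normal}
 \nabla\psi=\nu\quad\text{and}\quad L\psi\ge G\psi\qquad\text{at }(q,b).
\end{equation}

For $w\in T_pN$, let $w(s)$ be the parallel vectorfield along $\gamma$ with $w(0)=w$. For small $w$, let $\Lambda(w)$ be the length of the curve
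\[
 s\in[0,\ell]\mapsto\exp_{\gamma(s)}w(s).
\]
Then $\Lambda$ is smooth near $0$, and $\Lambda(0)=\ell$. Let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $\gamma'(0)^\perp$. The variation fields are parallel and the transverse curves $\tau\mapsto\exp_{\gamma(s)}\tau w(s)$ are geodesics. Hence the first and second variation formulas for length give
\begin{equation}\label{variation}
 D\Lambda(0)=0,\qquad
 \sum_{i=1}^{n-1}D^2\Lambda(0)(e_i,e_i)=-\int_0^\ell\Ric(\gamma',\gamma')\,ds .
\end{equation}

Define $f$ near $(p,b)$ by
\[
 f(\exp_pw,\,t)=\Lambda(w)-\psi(\exp_qw(\ell),\,t).
\]
Then $f(p,b)=0$. If $\exp_pw\in Z(t)$, then a curve of length $\Lambda(w)$ joins $Z(t)$ to $\exp_qw(\ell)$. So by \eqref{below}, $f\ge0$ at all points of $Z$ in a past neighborhood of $(p,b)$.

At the center of normal coordinates, the covariant Hessian is the ordinary Hessian. Thus \eqref{normal} and \eqref{variation} give
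\begin{gather*}
 \partial_tf=-\partial_t\psi,\qquad \nabla f=-\gamma'(0),\\
 \sum_i\nabla^2f(e_i,e_i)
 =-\int_0^\ell\Ric(\gamma',\gamma')\,ds-\sum_i\nabla^2\psi(e_i(\ell),e_i(\ell)),
\end{gather*}
where $f$ is differentiated at $(p,b)$ and $\psi$ at $(q,b)$. Since $(X\cdot\gamma')'=\gamma'\cdot\nabla_{\gamma'}X$, it follows from \eqref{G} that
\begin{align*}
 Gf(p,b)+G\psi(q,b)
 &=X(q)\cdot\gamma'(\ell)-X(p)\cdot\gamma'(0)+\int_0^\ell\Ric(\gamma',\gamma')\,ds\\
 &=\int_0^\ell\Ric^X(\gamma',\gamma')\,ds\ \ge\ \lambda\ell .
\end{align*}
By Lemma~\ref{test-lemma}, $Gf(p,b)\le0$. Hence $L\psi(q,b)\ge G\psi(q,b)\ge\lambda\ell$.
\end{proof}

\section{Sums of Supersolutions}\label{sum-section}

By a \textbf{cylinder} we mean a set $Q=\Bb(q,r)\times[a,b]$, where $a<b$ and where $\Bb(q,r)$ is a compact ball in a normal coordinate chart at $q$. Its \textbf{parabolic boundary} $\Gamma$ consists of the points of $Q$ with $t=a$ or $\dist(x,q)=r$. In the chart, $L$ is a linear, uniformly parabolic operator on $Q$ with smooth coefficients. So we have the following classical fact; see \cite[Chapter 3, \S\S4--5]{Fri64}.

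\begin{theorem}\label{dirichlet-theorem}
Every continuous function on $\Gamma$ extends to a continuous function $h$ on $Q$ that is smooth on $Q\setminus\Gamma$ and satisfies $Lh=0$ there.
\end{theorem}

A lower semicontinuous function $u:Q\to\RR$ is a \textbf{supersolution} if $L\phi(x,t)\ge0$ whenever $\phi$ touches $u$ from below at a point $(x,t)\in Q\setminus\Gamma$.

\begin{lemma}\label{sum-lemma}
Suppose that $u$ and $v$ are supersolutions on a cylinder $Q=\Bb(q,r)\times[a,b]$, and that $\eps>0$. Then $u+v+\eps t$ does not attain its minimum over $Q$ at $(q,b)$.
\end{lemma}

\begin{proof}
We first compare a supersolution with a smooth function. Let $k$ be continuous on $Q$ and smooth on $Q\setminus\Gamma$, with $Lk\le0$. We claim that
\begin{equation}\label{comparison}
 k\le u\text{ on }\Gamma\quad\Longrightarrow\quad k\le u\text{ on }Q .
\end{equation}
If this failed, then for small $\sigma>0$ the function $u-k+\sigma(t-a)$ would attain a negative minimum $\mu$, necessarily at a point of $Q\setminus\Gamma$. At that point $\phi=k-\sigma(t-a)+\mu$ would touch $u$ from below, although $L\phi\le-\sigma<0$. This proves \eqref{comparison}. The same holds with $v$ in place of $u$.

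Now suppose the lemma is false. By adding a constant to $u$, we may assume that $u+v+\eps t\ge0$ on $Q$, with equality at $(q,b)$. Choose a smooth function $\chi$ on $Q$ that is negative on $\Gamma$ and positive at $(q,b)$. After multiplying $\chi$ by a small positive constant, we have $L\chi\le\eps$. Then $\psi=\chi-\eps t$ satisfies
\begin{equation}\label{psi}
 L\psi\le0,\qquad \psi<u+v\ \text{ on }\Gamma,\qquad \psi>u+v\ \text{ at }(q,b).
\end{equation}

On $\Gamma$, the upper semicontinuous function $\psi-v$ is strictly less than the lower semicontinuous function $u$. So near each point of $\Gamma$, some constant lies between the two. Patching these constants with a partition of unity gives a continuous function $h$ on $\Gamma$ with
\[
 \psi-v\le h\le u .
\]
Extend $h$ to $Q$ by Theorem~\ref{dirichlet-theorem}. By \eqref{comparison}, $h\le u$ and $\psi-h\le v$ on all of $Q$. Adding these gives $\psi\le u+v$ on $Q$, contrary to \eqref{psi}.
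\end{proof}

\section{The Avoidance Theorem}\label{avoidance-section}

\begin{theorem}\label{distance-theorem}
Let $Y,Z\subset N\times[0,T]$ be weak set flows, let $\eta>0$, and let $\lambda\in\RR$. Suppose that $W\subset N$ is compact, that $\Ric^X\ge\lambda$ on $W$, and that
\[
 \{x:\dist(x,Y(t))\le e^{\lambda t}\eta\}\subset W\qquad\text{for all }t\in[0,T].
\]
If $\dist(Y(0),Z(0))\ge\eta$, then
\[
 \dist(Y(t),Z(t))\ge e^{\lambda t}\eta\qquad\text{for all }t\in[0,T].
\]
\end{theorem}

\begin{proof}
Suppose not. Then there are $\tau\in[0,T]$ and $\eps>0$ such that
\[
 e^{-\lambda\tau}\dist(Y(\tau),Z(\tau))<\eta-\eps(1+T).
\]
Let $\theta(t)=\eta-\eps(1+t)$, so that $0<\theta<\eta$ on $[0,T]$. The triples $(y,z,t)$ with
\[
 y\in Y(t),\qquad z\in Z(t),\qquad \dist(y,z)\le e^{\lambda t}\theta(t)
\]
form a nonempty closed subset of $W\times W\times[0,T]$. Choose such a triple $(y,z,b)$ with $b$ as small as possible. Then $b>0$, and
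\begin{equation}\label{apart}
 \dist(Y(t),Z(t))\ge e^{\lambda t}\theta(t)
\end{equation}
for $t<b$. In fact \eqref{apart} holds for $t=b$ as well. Indeed, if $y'\in Y(b)$ and $z'\in Z(b)$, then for $t<b$,
\[
 e^{\lambda t}\theta(t)\le\dist(Y(t),y')+\dist(y',z')+\dist(z',Z(t)),
\]
and by Lemma~\ref{ball-lemma} the right side tends to $\dist(y',z')$ as $t\uparrow b$.

Let $\ell=\frac12e^{\lambda b}\theta(b)$ and $R=\frac12e^{\lambda b}\eta$. Then $0<\ell<R$, and we have shown that
\[
 \dist(y,z)=\dist(Y(b),Z(b))=2\ell .
\]
The ball $\Bb(y,2R)$ lies in $W$, so it is compact and contains a shortest geodesic from $y$ to $z$. Let $q$ be the midpoint of that geodesic. Then
\[
 \dist(q,Y(b))=\dist(q,Z(b))=\ell\qquad\text{and}\qquad\Bb(q,R)\subset W .
\]
Let
\[
 u(x,t)=e^{-\lambda t}\dist(x,Y(t)),\qquad v(x,t)=e^{-\lambda t}\dist(x,Z(t)).
\]
By \eqref{apart} and the triangle inequality,
\begin{equation}\label{minimum}
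 u+v+\eps t\ge\eta-\eps\quad\text{on }N\times[0,b],\quad\text{with equality at }(q,b).
\end{equation}

As $(x,t)\to(q,b)$ with $t\le b$, both $\dist(x,Y(t))$ and $\dist(x,Z(t))$ tend to $\ell$. (The lower limits are at least $\ell$ by the semicontinuity in Proposition~\ref{distance-proposition}. The upper limits are at most $\ell$ by Lemma~\ref{ball-lemma}, applied at $y$ and at $z$.) Hence there is a cylinder $Q=\Bb(q,r)\times[a,b]$, with $a>0$, on which both distances lie strictly between $0$ and $R-r$. For $(x,t)\in Q$, the ball $\Bb(x,R-r)$ lies in $W$. So Proposition~\ref{distance-proposition} applies to both flows at every point of $Q$, and $u$ and $v$ are supersolutions on $Q$. Now \eqref{minimum} contradicts Lemma~\ref{sum-lemma}.
\end{proof}

\begin{theorem}[Avoidance Theorem]\label{avoidance-theorem}
Let $N$ be any smooth Riemannian manifold and $X$ any smooth vectorfield on $N$. Suppose that $Y,Z\subset N\times[0,T]$ are weak set flows and that $C=\bigcup_{t\in[0,T]}Y(t)$ is compact. If $Y(0)\cap Z(0)=\emptyset$, then $Y(t)\cap Z(t)=\emptyset$ for all $t\in[0,T]$.
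\end{theorem}

\begin{proof}
Since $Y(0)$ is compact and $Z(0)$ is closed, the distance between them is positive. Choose $\eta>0$ less than that distance and small enough that $W=\{x:\dist(x,C)\le\eta\}$ is compact. Choose $\lambda\le0$ with $\Ric^X\ge\lambda$ on $W$. Theorem~\ref{distance-theorem} then gives $\dist(Y(t),Z(t))\ge e^{\lambda t}\eta>0$ for all $t\in[0,T]$.
\end{proof}

\begin{corollary}\label{monotone-corollary}
Suppose that $N$ is complete and that $\Ric^X\ge\lambda$ on $N$. If $Y,Z\subset N\times[0,T]$ are weak set flows and $Y$ is compact, then $e^{-\lambda t}\dist(Y(t),Z(t))$ is a nondecreasing function of $t$.
\end{corollary}

\begin{proof}
By completeness, the points within any fixed distance of a compact set form a compact set. Hence Theorem~\ref{distance-theorem} can be applied starting from any time $s$, with any finite $\eta$ such that $0<\eta\le\dist(Y(s),Z(s))$.
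\end{proof}

\begin{remark}
If $N$ is complete, $\Ric$ is bounded below, and $|\nabla X|$ is bounded, then $Y$ is compact as soon as $Y(0)$ is. This is a separate finite speed estimate that does not depend on avoidance; see \cite[Theorem 6 and \S11]{HW}. It is not used above. Combined with Corollary~\ref{monotone-corollary}, it gives the long-time form of the distance bound, \cite[Theorem 15]{HW}.
\end{remark}

\end{document}
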